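\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{unntheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}

\title{\bf A short proof that the spectrum of a frequently hypercyclic operator meets the unit circle in an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of H.-P. Beise on the unimodular spectrum of frequently hypercyclic operators. The proof needs neither his arithmetic hypothesis nor his restriction to the closed unit disc. It shows that every non-empty, relatively open and closed part of the spectrum contains infinitely many points of the unit circle.
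\end{abstract}

\section{Introduction and main results}

Throughout, $T$ is a bounded linear operator on a complex Banach space $X\neq\{0\}$, with spectrum $\sigma(T)$, and $\T$ is the unit circle. The \textbf{lower density} and the \textbf{upper Banach density} of a set $D\subset\N$ are, respectively,
\[
\liminf_{r\to\infty}\frac{\#(D\cap[0,r])}{r}
\qquad\text{and}\qquad
\limsup_{r\to\infty}\ \sup_{a\geq0}\frac{\#(D\cap[a,a+r])}{r}.
\]
A vector $x\in X$ is \textbf{frequently hypercyclic} for $T$ if its set of visiting times $\{n:T^nx\in U\}$ has positive lower density whenever $U\subset X$ is open and non-empty. It is \textbf{reiteratively hypercyclic} if all these sets have positive upper Banach density. The same names are given to an operator that has such a vector. The two notions come from \cite{BG} and \cite{BMPP}. The first implies the second, and both force the orbit of $x$ to be dense.

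By the work of F. Bayart and S. Grivaux \cite{BG,Grivaux}, a sufficiently rich supply of eigenvectors with eigenvalues in $\T$ makes an operator frequently hypercyclic. In the other direction, S. Shkarin \cite{Shkarin} proved that an isolated point of $\sigma(T)$ rules out frequent hypercyclicity, and R. Cardeccia and S. Muro \cite{CM} showed that it also rules out reiterative hypercyclicity. H.-P. Beise \cite[Theorem 1]{Beise} found the following further obstruction.

\begin{unntheorem}[Beise]
Suppose that $\sigma(T)$ has a relatively open and closed component $K$ that lies in the closed unit disc and satisfies $K\cap\T=\{e^{i\alpha_1},\dots,e^{i\alpha_m}\}$, where the real numbers $\alpha_1,\dots,\alpha_m$ are linearly independent over $\Q$. Then $T$ has no frequently hypercyclic vector.
\end{unntheorem}

The original proof, which is the only one we know of, transfers the problem to entire functions of exponential type through two quasi conjugacies. It uses the Borel transform, the distribution of zeros of such functions, and theorems of Shkarin, Ball, Runge, Aronszajn and Kronecker. Our proof uses none of these. We keep only the standard reduction to the case $K=\sigma(T)$, which rests on the following fact (cf. \cite[Theorem B.9]{GEP}).

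\begin{unntheorem}[Riesz decomposition]
If $\sigma(T)$ is the union of two disjoint non-empty closed sets $K$ and $K'$, then $X=Y\oplus Y'$ with non-zero closed $T$-invariant subspaces $Y,Y'$ such that $\sigma(T|_Y)=K$ and $\sigma(T|_{Y'})=K'$.
\end{unntheorem}

The simpler argument also gives a stronger result.

\begin{theorem}\label{main}
Suppose that $\sigma(T)$ has a non-empty, relatively open and closed subset $K$ such that $K\cap\T$ is finite. Then $T$ is not reiteratively hypercyclic, and hence not frequently hypercyclic.
\end{theorem}

Beise's theorem is a special case, and so are the two results on isolated points quoted above. The paper \cite{Beise} ends by asking whether a frequently hypercyclic operator with spectrum in the closed unit disc can have exactly three, or any finite number of, spectral values on $\T$. The choice $K=\sigma(T)$ answers this in the negative.

\begin{corollary}
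If $T$ is frequently hypercyclic, then $\sigma(T)\cap\T$ is infinite.
\end{corollary}

The proof has two steps. In Section \ref{secApprox} we show that, for a functional $\Lambda$, a stretch of length $N$ of the sequence $\Lambda(T^nx)$ between two visits to the unit ball is close to an exponential polynomial of degree about $\varepsilon N$. In Section \ref{secPeaks} we show that the number of sharp peaks of an exponential polynomial is at most proportional to its degree. A frequently hypercyclic vector would produce too many peaks.

Expanding $T^n$ binomially and bounding the number of visits by a number of real zeros are ideas of Shkarin \cite{Shkarin}. The splitting into one term for each point of $K\cap\T$ and a negligible remainder is taken from Beise \cite{Beise}. We carry it out by cutting a Fourier integral near $\sigma(T)\cap\T$, as is customary in proofs of the Katznelson--Tzafriri theorem \cite{KT}. The main new step is the count of peaks in Lemma \ref{peaks}, which takes the place of Kronecker's theorem. The recurrence used there is found by the usual dimension count for polynomially recursive sequences (cf. \cite{Stanley}).

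\section{Approximation of iterates of bounded operators by exponential polynomials}\label{secApprox}

In this section we make use of the hypothesis on the spectrum. Fix $m\geq1$ and $\lambda_1,\dots,\lambda_m\in\T$. For $k\in\N=\{1,2,\dots\}$, let $\E_k$ be the set of \textbf{exponential polynomials}
\begin{equation}\label{expPol}
b(n)=\sum_{j=1}^m\lambda_j^nP_j(n),\qquad n\in\Z,
\end{equation}
in which $P_1,\dots,P_m$ are complex polynomials of degree less than $k$.

\begin{lemma}\label{approx}
Let $\sigma(T)\cap\T\subset\{\lambda_1,\dots,\lambda_m\}$, let $\Lambda\in X^*$ have norm one, and let $\varepsilon,\eta>0$. Then there is an $n_0\in\N$ with the following property. Whenever $y\in X$ and $N\in\N$ satisfy $\|y\|\leq1$ and $\|T^Ny\|\leq1$, there is a $b\in\E_k$, where $k=\lceil\varepsilon N\rceil$, such that
\[
|\Lambda(T^ny)-b(n)|<\eta\qquad\text{for } n_0\leq n\leq N-n_0.
\]
\end{lemma}

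\begin{proof}
Put $\delta:=(4+4\|T\|)^{-1/\varepsilon}<1$. Let $A_0$ consist of the points of $\T$ at distance at least $\delta$ from every $\lambda_j$, and partition $\T\setminus A_0$ into Borel sets $A_1,\dots,A_m$ with $|z-\lambda_j|<\delta$ on $A_j$. The set $A_0$ is a finite union of closed arcs near which the resolvent is holomorphic. Integration by parts therefore shows that the operators
\[
C_l:=\frac1{2\pi i}\int_{A_0}z^l(zI-T)^{-1}\,dz,\qquad l\in\Z,
\]
tend to $0$ in norm as $|l|\to\infty$. Choose $n_0\in\N$ such that $2^{-n_0}<\eta/3$ and $\|C_l\|<\eta/3$ for $|l|\geq n_0$.

Given $y$ and $N$, set $F(z):=\sum_{\nu=0}^{N-1}\Lambda(T^\nu y)z^{-\nu-1}$, and let $n_0\leq n\leq N-n_0$. Then $|F|\leq(1+\|T\|)^N$ on $\T$, and
\begin{equation}\label{fourier}
\Lambda(T^ny)=\frac1{2\pi i}\int_\T z^nF(z)\,dz=\sum_{j=0}^m\frac1{2\pi i}\int_{A_j}z^nF(z)\,dz.
\end{equation}
On $A_0$ we can sum the geometric progression to get $F(z)=\Lambda\big((zI-T)^{-1}(y-z^{-N}T^Ny)\big)$. Hence the term $j=0$ in (\ref{fourier}) equals $\Lambda(C_ny-C_{n-N}T^Ny)$, which has modulus less than $2\eta/3$.

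On $A_j$ with $j\geq1$ we truncate the binomial expansion of $z^n$ about $\lambda_j$:
\begin{equation}\label{binomial}
\bigg|z^n-\lambda_j^n\sum_{\nu=0}^{k-1}\binom n\nu\Big(\frac z{\lambda_j}-1\Big)^\nu\bigg|
\leq\sum_{\nu\geq k}\binom n\nu\delta^\nu\leq2^N\delta^{\varepsilon N}.
\end{equation}
Accordingly, define $b\in\E_k$ by (\ref{expPol}) with the polynomials
\[
P_j(u):=\sum_{\nu=0}^{k-1}\binom u\nu\frac1{2\pi i}\int_{A_j}\Big(\frac z{\lambda_j}-1\Big)^\nu F(z)\,dz.
\]
By (\ref{binomial}), the sum of the terms $j\geq1$ in (\ref{fourier}) differs from $b(n)$ by at most
$2^N\delta^{\varepsilon N}(1+\|T\|)^N=2^{-N}<\eta/3$.
\end{proof}

\section{Peaks of exponential polynomials and visiting times of orbits}\label{secPeaks}

We now single out a pattern that an exponential polynomial can show only rarely, and then deduce the main result. An integer $t$ is a \textbf{peak} of $b\in\E_k$ if
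\[
|b(t)|>\sum_{1\leq|l|\leq m}|b(t+l)|.
\]

\begin{lemma}\label{peaks}
Every $b\in\E_k$ has at most $(m+1)^4k$ peaks.
\end{lemma}

\begin{proof}
Write $b$ as in (\ref{expPol}). There are polynomials $Q_0,\dots,Q_m$ of degree less than $mk$, not all zero, such that
\[
\sum_{s=0}^mQ_s(u)\,\lambda_j^s\,P_j(u+s)\equiv0\qquad\text{for } j=1,\dots,m.
\]
Indeed, comparing coefficients gives $m((m+1)k-1)$ homogeneous linear equations in $m(m+1)k$ unknowns. Putting $u=n$, multiplying by $\lambda_j^n$ and summing over $j$, we obtain
\begin{equation}\label{recurrence}
\sum_{s=0}^mQ_s(n)\,b(n+s)=0,\qquad n\in\Z.
\end{equation}

On the real line, the $(m+1)(m+2)/2$ functions $|Q_s|^2$ and $|Q_r|^2-|Q_s|^2$, $r<s$, are real polynomials of degree less than $2mk$. Discard those that vanish identically, and let $Z$ be the set of all real zeros of the others. Then $\#Z\leq m(m+1)(m+2)k\leq(m+1)^3k$.

Let $t$ be an integer such that $[t-m,t]$ does not meet $Z$. On this interval each of the above polynomials is identically zero or has a constant strict sign. Hence there is a single index $r$ such that $|Q_r|=\max_s|Q_s|>0$ on all of $[t-m,t]$. Taking $n=t-r$ in (\ref{recurrence}) and dividing by $Q_r(t-r)$ gives
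\[
|b(t)|\leq\sum_{s\neq r}|b(t-r+s)|\leq\sum_{1\leq|l|\leq m}|b(t+l)|,
\]
so $t$ is not a peak. Thus every peak lies in $Z+[0,m]$, and this set contains at most $(m+1)\,\#Z$ integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x$ is a reiteratively hypercyclic vector for $T$. We may assume that $K=\sigma(T)$. Otherwise, take the Riesz decomposition: the projection onto $Y$ along $Y'$ is continuous and commutes with $T$, so it maps $x$ to a reiteratively hypercyclic vector for $T|_Y$. Choose $m\geq1$ and $\lambda_1,\dots,\lambda_m\in\T$ with $\sigma(T)\cap\T\subset\{\lambda_1,\dots,\lambda_m\}$, and take any $\Lambda\in X^*$ of norm one.

We first find an open set whose visits create peaks. As is well known, $T^*$ has no eigenvalue: if $T^*\varphi=\mu\varphi$ with $\varphi\neq0$, the numbers $\varphi(T^nx)=\mu^n\varphi(x)$ would be dense in $\C$, although their moduli are monotone. Factoring into linear terms shows that $P(T^*)$ is injective for every non-zero polynomial $P$. Hence the functionals $\Lambda\circ T^s$, $0\leq s\leq2m$, are linearly independent. So there is a $v\in X$ with $\|v\|<1$ such that $\Lambda(T^mv)\neq0$, while $\Lambda(T^sv)=0$ for all other $s\in\{0,\dots,2m\}$. With $\eta:=|\Lambda(T^mv)|/(2m+2)$, the open set
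\[
U:=\bigg\{w\in X:\ \|w\|<1,\quad|\Lambda(T^mw)|>(2m+1)\eta+\sum_{1\leq|l|\leq m}|\Lambda(T^{m+l}w)|\bigg\}
\]
contains $v$. Therefore $D:=\{n:T^nx\in U\}$ has positive upper Banach density.

Let $\varepsilon>0$ and take $n_0$ from Lemma \ref{approx}. For any $p<q$ in $D$, that lemma applies to $y=T^px$ and $N=q-p$, and it provides some $b\in\E_{\lceil\varepsilon N\rceil}$. Suppose that $p+n\in D$ and $n_0\leq n\leq N-n_0-2m$. Then $T^ny\in U$, and $|\Lambda(T^{n+s}y)-b(n+s)|<\eta$ for $s=0,\dots,2m$. By the definition of $U$, the integer $n+m$ is a peak of $b$. Lemma \ref{peaks} now yields
\[
\#(D\cap[p,q])\leq(m+1)^4\big(\varepsilon(q-p)+1\big)+2n_0+2m.
\]
Here $n_0$ does not depend on $p$ and $q$, which may be the first and last elements of $D$ in any bounded interval containing at least two of them. Hence the upper Banach density of $D$ is at most $(m+1)^4\varepsilon$. Since $D$ does not depend on $\varepsilon$, this density is zero, a contradiction.
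\end{proof}

Both the set $U$ and the bound in Lemma \ref{peaks} depend on $m$, so the argument does not decide the next case.

\begin{question}
Can $\sigma(T)\cap\T$ be countably infinite for a frequently hypercyclic operator $T$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BG}
F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{Beise}
H.-P. Beise, \emph{On the intersection of the spectrum of frequently hypercyclic operators with the unit circle}, arXiv:1312.7465 (2013).

\bibitem{BMPP}
J. B\`es, Q. Menet, A. Peris and Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016), 545--572; arXiv:1410.1349.

\bibitem{CM}
R. Cardeccia and S. Muro, \emph{Frequently recurrence properties and block families}, arXiv:2204.13542 (2022).

\bibitem{Grivaux}
S. Grivaux, \emph{A new class of frequently hypercyclic operators}, Indiana Univ. Math. J. 60 (2011); arXiv:1001.2026.

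\bibitem{GEP}
K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear Chaos}, Universitext, Springer, London, 2011.

\bibitem{KT}
Y. Katznelson and L. Tzafriri, \emph{On power bounded operators}, J. Funct. Anal. 68 (1986), 313--328.

\bibitem{Shkarin}
S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.

\bibitem{Stanley}
R. P. Stanley, \emph{Differentiably finite power series}, European J. Combin. 1 (1980), 175--188.

\end{thebibliography}

\end{document}
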